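\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand\pmlg{\textsf{PMLG}\xspace}
\newcommand\ov{\textsf{OV}\xspace}
\newcommand\seth{\textsf{SETH}\xspace}
\newcommand\test{\textsf{test}\xspace}
\newcommand\fail{\textsf{fail}\xspace}
\newcommand\found{\textsf{found}\xspace}

\title{Short Reductions for Exact Pattern Matching in Graphs:\\ Deterministic DAGs and Binary Zig-Zags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a node-labeled graph $G=(V,E)$ and a string $P$ of length $m$, exact pattern matching asks for a walk in $G$ that spells $P$. Equi, Grossi, M\"akinen and Tomescu proved that the Orthogonal Vectors (\ov) Hypothesis excludes the running times $O(|E|^{1-\epsilon}m)$ and $O(|E|m^{1-\epsilon})$ even in two very restricted cases. The first is that of binary deterministic directed acyclic graphs (DAGs) in which indegree plus outdegree is at most three. The second is \emph{zig-zag} matching in an undirected path over six symbols. We give a short, self-contained reduction for each case. The DAG is read off one small table, and it needs no determinization, degree reduction or alphabet reduction. For zig-zag matching, the pattern and the path are both sequences of heights, and orthogonality becomes the fact that a walk across a path must cross each of its edges. This second reduction uses two symbols instead of six.
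\end{abstract}

\section{Introduction}

A labeled graph can store many strings at once, one for each walk. Pangenome indexes and graph databases rely on this, and both need to test whether a query string is among those stored. This test is the \emph{Pattern Matching in Labeled Graphs} (\pmlg) problem. Amir, Lewenstein and Lewenstein~\cite{ALL00} solve it in $O(N+m|E|)$ time, where $m$ is the length of the pattern, $E$ is the edge set, and $N$ is the total length of the labels.

Evidence that the product $m|E|$ is necessary came from the work of Backurs and Indyk on regular expressions~\cite{BI16}, and from a reduction by Equi, Grossi and M\"akinen~\cite{EGM19} based on the Strong Exponential Time Hypothesis (\seth). Equi, Grossi, M\"akinen and Tomescu~\cite{EGMT19} then proved the bound from the \ov Hypothesis for deterministic DAGs of small degree and for undirected paths. See~\cite{ICALP19,TALG23} for the conference and journal versions and~\cite{Equi25} for a survey. Gibney, Hoppenworth and Thankachan~\cite{GHT21} gave a simple reduction from Formula-SAT to DAGs; it keeps the outer structure of the earlier graph and defers the details of the deterministic case. Other reductions address problems on pairs of graphs~\cite{RTP22} and walks of bounded length~\cite{ABGPY26}. Refutations of \seth were announced in October 2026, but they are not known to give a truly subquadratic algorithm for \ov (see~\cite{Chu26}). Nothing below depends on \seth.

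The proof in~\cite{EGMT19} reaches deterministic DAGs in stages. It builds an undirected graph over four symbols, orients it, merges two of its gadgets to obtain determinism, and appeals to~\cite{EGM19} for the transformations that lower the degree and the alphabet size. For zig-zag matching it uses a separate six-symbol encoding, an induction that aligns separators, and a parity condition that calls for two patterns and possibly a dummy vector.

We prove the same theorems without these steps. Our DAG is a grid of copies of the three-node path $100$, and it meets all the restrictions as soon as it is defined. Our zig-zag instance has one pattern and no separators. Its gadget for skipping irrelevant vectors is a plain increasing sequence of heights, and its binary labels are a fixed function of the heights. Each reduction takes two short lemmas, and no outside result is used in the proofs.

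Several ideas are inherited. From~\cite{EGMT19} we keep the sliding of one list of vectors along the other, the doubled symbol that fixes the start of a match, and the diversion of a failed comparison into a row that accepts everything. We also keep their zig-zag layout, in which a test lies between two universal parts and retracing edges serves as a wildcard. The encoding of a set by a path of single steps and zigzags comes from the study of digraph homomorphisms. Our descents in Section~\ref{sec:zigzag} are, up to orientation and complementing the set, the paths $\mathbb{Q}_{\mathcal I}$ of Bul\'in, Deli\'c, Jackson and Niven~\cite[Section~3]{BDJN15}, whose construction is a variant of one by Feder and Vardi~\cite{FV98}. Bul\'in et al.\ observe that homomorphisms between these paths express set inclusion, and we reprove what we need of this. Our contribution is the way these ingredients are assembled and labeled, which makes the additional stages unnecessary.

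\section{Definitions}

An instance of \ov consists of sets $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ of vectors in $\{0,1\}^d$. The question is whether some pair is \emph{orthogonal}, that is, whether $x_i\cdot y_j=\sum_{k=1}^d x_i[k]\,y_j[k]=0$ for some $i,j$. The \ov Hypothesis~\cite{Wil05} says that, for $d=\omega(\log n)$, there is no $\epsilon>0$ for which this can be decided in $O(n^{2-\epsilon}\mathrm{poly}(d))$ time. Our reductions work for all $n,d\ge1$.

\begin{definition}[Labeled graph]
A \emph{labeled graph} $G=(V,E,L)$ is a directed or undirected graph in which each node $v$ carries a symbol $L(v)$. A directed labeled graph is \emph{deterministic} if the out-neighbors of each node carry distinct symbols.
\end{definition}

\begin{definition}[Match]
A \emph{match} for a pattern $P[1..m]$ is a walk $v_1,\dots,v_m$ with $L(v_t)=P[t]$ for all $t$. The walk may start anywhere and may repeat nodes and edges.
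\end{definition}

\begin{problem}[\pmlg]
Given a labeled graph $G$ and a pattern $P$, decide whether $P$ has a match in $G$.
\end{problem}

In~\cite{EGMT19}, labels may be longer strings and all matches must be reported. Lower bounds for our version therefore apply to theirs. The statements to be proved are the following.

\begin{theorem}\label{thm:general}
Assume the \ov Hypothesis and fix $\epsilon>0$. Then no algorithm solves \pmlg over the alphabet $\{0,1\}$ in $O(|E|^{1-\epsilon}m)$ time, and none solves it in $O(|E|m^{1-\epsilon})$ time.
\end{theorem}

\begin{theorem}\label{thm:dag}
Theorem~\ref{thm:general} remains true for deterministic DAGs in which the indegree and outdegree of every node sum to at most three.
\end{theorem}

\begin{theorem}\label{thm:zigzag}
Theorem~\ref{thm:general} remains true for undirected paths. In particular, the bound holds for undirected graphs of maximum degree two over every alphabet of at least two symbols.
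\end{theorem}

Theorem~\ref{thm:general} follows from Theorem~\ref{thm:dag} for directed graphs and from Theorem~\ref{thm:zigzag} for undirected graphs, so it needs no reduction of its own. In both cases we construct, in $O(nd)$ time, a single equivalent instance with $|E|=O(nd)$ and $m=O(nd)$.

\section{Deterministic DAGs}\label{sec:dag}

The start of a match will choose a cyclic shift of $Y$. The rest of the match is forced, and it compares $X$ with the shifted list, one pair at a time.

\subsection{Pattern}

Let $\varphi(0)=00$ and $\varphi(1)=100$, and apply $\varphi$ to strings symbol by symbol. Viewing vectors as bit strings, set
\[
W=x_1\,1\,x_2\,1\cdots1\,x_n\,0
\qquad\text{and}\qquad
P=1100\,\varphi(W).
\]

\subsection{Graph}

Put $y_{n+j}=y_j$ for $1\le j\le n$, and let
\[
T=\#\,y_1\,\#\,y_2\cdots\#\,y_{2n}.
\]
The graph $G$ is a grid of \emph{cells}, with one column for each position of $T$ and three rows named \test, \fail and \found. Each cell is a directed path of three nodes, labeled $1,0,0$.

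A \emph{link} is an edge from the last node of a cell to a cell of the next column. A \emph{$1$-link} enters that cell at its first node, and a \emph{$0$-link} enters it at its middle node. Thus taking a $b$-link and going on to the end of the cell spells $\varphi(b)$; see Figure~\ref{fig:links}. For $2\le t\le|T|$, the following table gives the row in column $t$ reached by the $b$-link from each row in column $t-1$. Links stay in their row, apart from the four boxed entries.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc|cc|cc}
 & \multicolumn{2}{c|}{$T[t]=0$} & \multicolumn{2}{c|}{$T[t]=1$} & \multicolumn{2}{c}{$T[t]=\#$}\\
from & $b=0$ & $b=1$ & $b=0$ & $b=1$ & $b=0$ & $b=1$\\ \hline
\test & \test & \test & \test & \fbox{\fail} & \test & \fbox{\found}\\
\fail & \fail & \fail & \fail & \fail & \fbox{no link} & \fbox{\test}\\
\found & \found & \found & \found & \found & \found & \found
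\end{tabular}
\end{center}

Finally, for each $s=1,\dots,n$, add a \emph{start node} labeled $1$. Its only edge goes to the first node of the \test cell in the column of the $\#$ that precedes $y_s$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,inner sep=2pt}]
\node[v] (a1) at (0,0) {1};
\node[v] (a2) at (1,0) {0};
\node[v] (a3) at (2,0) {0};
\node[v] (b1) at (4.5,0) {1};
\node[v] (b2) at (5.5,0) {0};
\node[v] (b3) at (6.5,0) {0};
\node[v] (c1) at (4.5,-1.1) {1};
\node[v] (c2) at (5.5,-1.1) {0};
\node[v] (c3) at (6.5,-1.1) {0};
\foreach \p/\q in {a1/a2,a2/a3,b1/b2,b2/b3,c1/c2,c2/c3}
  \draw[->] (\p) -- (\q);
\draw[->] (a3) to[bend left=35] node[above] {\small $0$-link} (b2);
\draw[->] (a3) -- node[below left] {\small $1$-link} (c1);
\node at (-1,0) {\test};
\node at (7.5,0) {\test};
\node at (7.5,-1.1) {\fail};
\end{tikzpicture}
\caption{The two links from a \test cell into a column with $T[t]=1$.}
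\label{fig:links}
\end{figure}

\begin{lemma}\label{lem:shape}
$G$ is a deterministic DAG, and indegree plus outdegree is at most three at every node.
\end{lemma}
\begin{proof}
Start nodes have no incoming edge, and every edge leaving another node advances within a cell or to the next column. Hence $G$ is acyclic. Only the last node of a cell can have two out-neighbors, and these are labeled $0$ and $1$. Hence $G$ is deterministic.

A last node has indegree one, so its degree is at most three. All other nodes have outdegree one, and it remains to see that their indegree is at most two. A middle node receives the edge from its own cell and at most one $0$-link. A first node receives at most two $1$-links, by the table. If it also receives an edge from a start node, then it lies in the \test row of a $\#$ column, where it receives at most one $1$-link.
\end{proof}

\subsection{Putting All Together}

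\begin{lemma}\label{lem:dag}
$P$ has a match in $G$ if and only if $x_i\cdot y_j=0$ for some $i,j$.
\end{lemma}
\begin{proof}
The pattern begins with $11$, and the only edges joining two nodes labeled $1$ are those leaving start nodes. So a match must begin at a start node, say the $s$-th. The prefix $1100$ leads to the end of the \test cell just before $y_s$. From then on, the only way to spell $\varphi(b)$ is to take a $b$-link. The walk therefore reads one bit of $W$ per column: it reads $x_i$ against $y_{s+i-1}$, and the bit after $x_i$ against the next $\#$. There are enough columns because $s+n\le2n$. The only missing link in the table can be requested only by the final $0$ of $W$. Thus $P$ has a match from this start node exactly when the walk is not in row \fail after reading $x_n$.

Suppose that the walk is in row \test just before reading $x_i$, as it is for $i=1$.
\begin{itemize}
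\item If $x_i\cdot y_{s+i-1}\ne0$, it drops to \fail at the first common $1$ and stays there until $x_i$ ends. For $i<n$, the next bit returns it to \test.
\item If $x_i\cdot y_{s+i-1}=0$, it stays in \test until $x_i$ ends. For $i<n$, the next bit takes it to \found, which it never leaves.
\end{itemize}
So the walk is in \fail after $x_n$ exactly when none of the $n$ pairs $(x_i,y_{s+i-1})$ is orthogonal. As $s$ runs from $1$ to $n$, these pairs cover $X\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
\textbf{Correctness.} By Lemmas~\ref{lem:shape} and~\ref{lem:dag}, $(G,P)$ is a binary instance of the required kind, and it has the same answer as $(X,Y)$.

\textbf{Cost.} There are $2n(d+1)$ columns of constant size and $n$ start nodes, and $m\le4+3n(d+1)$. The instance has size $O(nd)$ and is written down in $O(nd)$ time.

\textbf{Using the \ov Hypothesis.} We may assume $\epsilon<1$. An algorithm with either of the two running times would then decide \ov in $O((nd)^{2-\epsilon})$ time, which the hypothesis forbids.
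\end{proof}

\section{Zig-zag Matching}\label{sec:zigzag}

Append a zero coordinate to all vectors if necessary, so that $d$ is even, and let $H=d+4$. Define
\[
A_i=\{k: x_i[k]=0\}\qquad\text{and}\qquad B_j=\{k: y_j[k]=1\},
\]
so that $x_i\cdot y_j=0$ if and only if $B_j\subseteq A_i$. The pattern and the graph will both be described by sequences of \emph{heights} in $\{0,\dots,H\}$, with consecutive heights differing by one. Height $h$ is written with the symbol
\[
c(h)=\lfloor h/2\rfloor\bmod 2,
\]
so the heights $0,1,2,3,4,5,\dots$ are written $0,0,1,1,0,0,\dots$

\subsection{Pattern}

For $S\subseteq\{1,\dots,d\}$, the \emph{descent} $D(S)$ is obtained from the sequence $H-1,H-2,\dots,1$ by replacing, for each $k\in S$, the step $k+2\to k+1$ with the three steps
\[
k+2\;\to\;k+1\;\to\;k+2\;\to\;k+1.
\]
The upward steps of $D(S)$ are exactly the steps $k+1\to k+2$ with $k\in S$. The heights $H-1$ and $1$ occur only at its two ends.

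Let $\nearrow$ stand for filling in the intermediate heights in increasing order, and set
\[
Z=0\nearrow D(A_1)\nearrow D(A_2)\nearrow\cdots\nearrow D(A_n)\nearrow H.
\]
The pattern $P'$ is obtained by applying $c$ to each term of $Z$.

\subsection{Graph}

For each $j$, let $Q_j$ be an undirected path whose nodes have, from left to right, the heights
\[
0\nearrow D(B_j)\nearrow H.
\]
Let $u_j$ and $v_j$ be the first and last nodes of its descent. The \emph{left ramp} is the part of $Q_j$ up to $u_j$, with heights $0,1,\dots,H-1$. The \emph{right ramp} is the part from $v_j$ on, with heights $1,2,\dots,H$. See Figure~\ref{fig:heights}.

Join $Q_1,\dots,Q_n$ into one path $G'$ by identifying an end of $Q_j$ with an end of $Q_{j+1}$: the ends of height $H$ when $j$ is odd, and the ends of height $0$ when $j$ is even. A node of height $h$ gets the label $c(h)$.

\begin{figure}[ht]
\centering
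\begin{tikzpicture}[x=0.26cm,y=0.42cm]
\foreach \h in {0,...,6}{
  \draw[gray!35] (0,\h) -- (49,\h);
  \node[left] at (0,\h) {\scriptsize $\h$};
}
\draw (0,0)--(5,5) (11,1)--(15,5) (23,1)--(28,6);
\draw[very thick] (5,5)--(7,3)--(8,4)--(11,1);
\draw[very thick] (15,5)--(17,3)--(18,4)--(20,2)--(21,3)--(23,1);
\draw (33,0)--(38,5) (44,1)--(49,6);
\draw[very thick] (38,5)--(41,2)--(42,3)--(44,1);
\node[above] at (38,5) {\small $u_j$};
\node[below] at (44,1) {\small $v_j$};
\node at (14,-1) {$Z$};
\node at (41,-1) {$Q_j$};
\end{tikzpicture}
\caption{Heights for $d=2$, with $A_1=\{2\}$, $A_2=\{1,2\}$ and $B_j=\{1\}$. Descents are drawn thick. The second descent of $Z$ can be walked from $u_j$ to $v_j$, and the first cannot.}
\label{fig:heights}
\end{figure}

\subsection{Putting All Together}

We first reason with heights, and then show that the binary labels determine them.

\begin{lemma}\label{lem:heights}
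Some walk in $G'$ has height sequence $Z$ if and only if $B_j\subseteq A_i$ for some $i,j$.
\end{lemma}
\begin{proof}
($\Leftarrow$) The part of $Z$ up to the first term of $D(A_i)$ stays within $0,\dots,H-1$, so it can be walked on the left ramp of $Q_j$, ending at $u_j$. Next, walk $D(A_i)$ from $u_j$ to $v_j$. Its only steps beyond those of $D(B_j)$ come from the elements $k\in A_i\setminus B_j$, and for these we go down, up and down the same edge. The rest of $Z$ stays within $1,\dots,H$, so it can be walked on the right ramp.

($\Rightarrow$) The heights $0$ and $H$ occur only at the ends of $Z$, so the walk runs inside a single $Q_j$ from its left end to its right end. Consider the subwalk that ends with the first visit to $v_j$ and begins with the last visit to $u_j$ before that. Its inner nodes lie strictly between $u_j$ and $v_j$. Its heights thus form a contiguous part of $Z$ that begins with $H-1$, ends with $1$, and contains neither value in between. The only such parts of $Z$ are the descents, so this part is $D(A_i)$ for some $i$.

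A walk from $u_j$ to $v_j$ must cross every edge between them from left to right. For each $k\in B_j$, one of these crossings is an upward step $k+1\to k+2$. This step then occurs in $D(A_i)$, and so $k\in A_i$.
\end{proof}

\begin{lemma}\label{lem:binary}
A walk in $G'$ is a match for $P'$ if and only if its height sequence is $Z$.
\end{lemma}
\begin{proof}
($\Leftarrow$) This is the definition of the labels.

($\Rightarrow$) From an even height, a step changes the symbol $c$ exactly when it goes down. From an odd height, it changes the symbol exactly when it goes up. The walk and $Z$ change symbol at the same steps, and the heights of both alternate in parity. Hence they always step in the same direction if their initial heights have the same parity, and always in opposite directions otherwise.

In both cases the walk's net change of height is $\pm H$, because $Z$ goes from $0$ to $H$. All heights in $G'$ lie between $0$ and $H$, so the walk starts at height $0$ or $H$. Both are even, so the walk always steps in the same direction as $Z$. It therefore rises by $H$, starts at $0$, and has height sequence $Z$.
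\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
\textbf{Correctness.} The graph $G'$ is an undirected path with binary labels. By Lemmas~\ref{lem:heights} and~\ref{lem:binary}, $P'$ has a match in it if and only if $B_j\subseteq A_i$, that is, $x_i\cdot y_j=0$, for some $i,j$.

\textbf{Cost.} Every descent and every ascent has $O(d)$ steps, and $Z$ and $G'$ each contain $O(n)$ of them. So $|E|=O(nd)$ and $m=O(nd)$, and the instance is built in $O(nd)$ time.

\textbf{Using the \ov Hypothesis.} As in the proof of Theorem~\ref{thm:dag}, either running time with $0<\epsilon<1$ would give an $O((nd)^{2-\epsilon})$-time algorithm for \ov.
\end{proof}

\end{document}
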